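\documentclass[aps,pra]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Hidden quantum-group symmetry and the onset of paired and counterflow
superfluidity in one-dimensional Bose mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive phase boundaries, exponents and gaps for a binary Bose mixture in a
one-dimensional optical lattice at strong intra-species repulsion $U$. To first
order in $1/U$, the mixture departs from SU(2) symmetry in the same way as a
quantum-group deformation of the Hubbard chain. This holds for any ratio of the
inter-species interaction $U_{12}$ to the hopping $t$, and gives an exact sum rule
on finite rings. Within Tomonaga-Luttinger liquid theory the sum rule fixes the
Luttinger parameter of the relative mode for $U_{12}>0$ as
$(1-1/K_A)^2=4U_{12}/\pi^2U+O(U^{-2})$, independently of filling and hopping. It
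also places the transition to the paired superfluid at $U_{12}=-\pi v(1-1/K)$, with
a relative error of order $t^2/U^2$, where $v$ and $K$ belong to a single species.
The transition to the counterflow superfluid at half-filling lies at the opposite
value. We give both boundaries in closed form through next-to-leading order. The
leading term is half the previous estimate. Finally, we obtain the gap of both
phases including its prefactor, and discuss the system sizes needed to observe them.
\end{abstract}

\maketitle

\section{Introduction}

Two species of lattice bosons can be superfluid in more than one way. Each species
can carry its own supercurrent, which we call the superfluid (SF) phase. Attraction
between the species can bind the atoms into a paired superfluid (PSF). Repulsion at
integer total filling can bind atoms of one species to holes of the other, giving a
counterflow superfluid (CFSF)~\cite{Kuklov}. The CFSF has been observed in an optical
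lattice~\cite{Zheng}.

In one dimension, the composite phases are entered through
Berezinskii-Kosterlitz-Thouless (BKT) transitions~\cite{CazalillaHo,MDC,Hu}.
Hu \emph{et al.}~\cite{Hu} mapped out the phase diagram at equal fillings $\nu$ of
the two species. Their one-loop renormalization group (RG) estimate for the critical
interaction is $|U_{12}|=32t^2\sin^2(\pi\nu)/U$. Their simulations of 80 sites gave
considerably larger values, which they attributed to the finite size. Gr\'emaud and
Batrouni~\cite{Gremaud} later found pairing of soft-core bosons down to the weakest
attraction they could resolve. Contessi \emph{et al.}~\cite{Contessi} described the
position of the transition as unknown, and left open whether it differs from
$U_{12}=0$.

The exponents of these phases are known analytically in two limits. For
$|U_{12}|\ll t$ there is the one-loop RG. For $|U_{12}|\gg t$ the mixture reduces to
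an XXZ spin chain~\cite{Kuklov,Duan,Volosniev}. We are not aware of a result that
covers the range in between at finite $U$.

In this paper we treat this range without expanding in $U_{12}/t$, and use the
result to locate the transitions. Let $K$ and $v$ be the Luttinger parameter and
sound velocity of one species alone, and let $K_A$ be the Luttinger parameter of the
relative mode of the mixture. We define
\begin{equation}
d=1-\frac1K,\qquad y=\frac{U_{12}}{\pi v},\qquad s=\sin\pi\nu .
\label{eq:def}
\end{equation}
For every filling $0<\nu<1$ we find that, where the relative mode is gapless,
\begin{equation}
\Big(1-\frac1{K_A}\Big)^2=d\,(d+y)+O(d^2y^2).
\label{eq:main}
\end{equation}
The term linear in $d$ is exact for all $y>0$. The SF-PSF transition is at
$U_{12}=-U_c$, and the SF-CFSF transition at $\nu=1/2$ is at $U_{12}=+U_c$, with
\begin{equation}
U_c=\frac{16t^2s^2}{U}\left[1-\frac{2t}{U}\Big(6\nu\cos\pi\nu+\frac{s}{\pi}\Big)
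+O\Big(\frac{t^2}{U^2}\Big)\right].
\label{eq:Uc}
\end{equation}
We also obtain the gap beyond either transition, Eq.~(\ref{eq:gap}).

The new ingredient is an operator identity that relates the finite-$U$ correction of
the mixture to a Hubbard chain with $U_q(sl_2)$ symmetry. Deformed Hubbard chains of
various kinds have been constructed before~\cite{qHubbard}, and the spin current that
we use also appears in the Yangian symmetry of the Hubbard model~\cite{Uglov}. The
idea of relating twisted and untwisted spectra through a quantum group is due to
Pasquier and Saleur~\cite{PS}. Our sum rule is an exact statement about finite rings.
The step to the infinite chain uses the standard sine-Gordon description of the
mixture, and is a field-theoretic derivation rather than a mathematical theorem.

Section~\ref{sec:H} defines the model, and Sec.~\ref{sec:TLL} sets up its low-energy
theory. In Sec.~\ref{sec:QG} we derive the sum rule and Eq.~(\ref{eq:main}). The
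phase diagram and the gap follow in Sec.~\ref{sec:PD}, and their detection is
discussed in Sec.~\ref{sec:det}. Section~\ref{sec:sum} is a summary. The appendices
compute $K$ and $v$, and confirm Eq.~(\ref{eq:Uc}) by a calculation that does not use
the quantum group.

\section{Hamiltonian}
\label{sec:H}

We consider the two-species Bose-Hubbard model on a ring of $L$ sites,
\begin{equation}
H=-t\sum_{a,j}(b^\dagger_{a,j+1}b_{a,j}+{\rm h.c.})
+\frac U2\sum_{a,j}n_{a,j}(n_{a,j}-1)+U_{12}\sum_jn_{1,j}n_{2,j},
\end{equation}
with $a=1,2$ and $t,U>0$. We set $\hbar$ and the lattice constant to one. The filling
$\nu=M/L$ of each species is held fixed in all expansions. Appendix~\ref{app:single}
gives
\begin{equation}
v=2ts\Big[1-\frac{8t}{U}\nu\cos\pi\nu+\dots\Big],\qquad
d=\frac{8ts}{\pi U}\Big[1-\frac{2t}{U}\Big(2\nu\cos\pi\nu+\frac s\pi\Big)+\dots\Big].
\label{eq:vd}
\end{equation}

For $U=\infty$, a Jordan-Wigner transformation of each species gives the fermionic
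Hubbard chain
\begin{equation}
H_\infty=T+U_{12}D,\qquad
T=-t\sum_{a,j}(c^\dagger_{a,j+1}c_{a,j}+{\rm h.c.}),\qquad
D=\sum_jn_{1,j}n_{2,j}.
\end{equation}
We regard the species as spin $\uparrow$ and $\downarrow$, with
$S^z_j=(n_{1,j}-n_{2,j})/2$ and $S^-_j=c^\dagger_{2,j}c_{1,j}$. Then $H_\infty$ is
SU(2) invariant.

At finite $U$, two atoms of the same species can share a site virtually. Second-order
perturbation theory at fixed $t$ and $U_{12}$ gives~\cite{Cazalilla} the effective
Hamiltonian $H_\infty+V+O(U^{-2})$, where
\begin{equation}
V=-\frac{2t^2}{U}\sum_{a,j}B^\dagger_{a,j}B_{a,j},\qquad
B_{a,j}=c_{a,j}(c_{a,j-1}-c_{a,j+1}).
\label{eq:V}
\end{equation}
In momentum space this reads
\begin{equation}
V=-\frac{2t^2}{U}(W_{11}+W_{22}),\qquad
W_{ab}=\frac1L\sum w\,w'\,c^\dagger_{a,k_1'}c^\dagger_{b,k_2'}c_{b,k_2}c_{a,k_1}.
\label{eq:W}
\end{equation}
The sum conserves total momentum, and $w=\sin k_1-\sin k_2$,
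$w'=\sin k_1'-\sin k_2'$.

\section{Tomonaga-Luttinger liquid approach}
\label{sec:TLL}

At low energies the mixture separates into a symmetric and an antisymmetric
sector~\cite{Hu,Giamarchi}. We write $K_S$ and $K_A$ for their Luttinger parameters
at the end of the RG flow. The correlation function $R_S$ of the pair operator
$b_1b_2$ decays as $|x|^{-1/K_S}$, and the correlation function $R_A$ of the
anti-pair operator $b_1^\dagger b_2$ as $|x|^{-1/K_A}$. A gap in the antisymmetric
sector gives the PSF. A gap in the symmetric sector, which umklapp scattering allows
at $\nu=1/2$, gives the CFSF. Charge density wave (CDW) quasi-order is present if
$K_S+K_A<2$, where a gapped sector counts as zero.

\emph{Flow invariant.} The antisymmetric sector is a sine-Gordon model. It has a
backscattering amplitude $g_\perp$ and a coupling $g_\parallel$, which equals
$2(1-1/K_A)$ when $g_\perp=0$. These can be defined so that the flow in the
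logarithmic length $l$ is~\cite{Zamolodchikov}
\begin{equation}
\frac{dg_\parallel}{dl}=-\frac{g_\perp^2}{1-g_\parallel/2},\qquad
\frac{dg_\perp}{dl}=-\frac{g_\parallel g_\perp}{1-g_\parallel/2}.
\label{eq:RG}
\end{equation}
SU(2) symmetry corresponds to $g_\parallel=g_\perp$. The quantity
\begin{equation}
F=\tfrac14(g_\parallel^2-g_\perp^2)
\end{equation}
is constant along the flow. For $g_\parallel\ge|g_\perp|$ the flow ends at
$g_\perp=0$, and $F=(1-1/K_A)^2$. For $F<0$ the sector is gapped.

As usual, the couplings at a fixed initial scale are taken to be smooth functions of
the lattice parameters. Hence $F$ is a smooth function of $d$ and $y$, although $K_A$
and the gap are not. Our task is to find this function.

\emph{Weak inter-species interaction.} One species has the charge and current
velocities $v_N=v/K$ and $v_J=vK$. To first order in $U_{12}$, and for any $U$, the
energy density of the mixture changes by $U_{12}\nu_1\nu_2$. In the antisymmetric
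sector this replaces $v_N$ by $v_N-U_{12}/\pi$ and leaves $v_J$ unchanged. Therefore
$1/K_A=\sqrt{v_N/v_J}$ becomes $1/K-y/2+O(y^2)$. Since $g_\perp=O(y)$, we have at
fixed $d$
\begin{equation}
g_\parallel=2d+y+O(y^2),\qquad F=d^2+dy+O(y^2).
\label{eq:smally}
\end{equation}
In the symmetric sector the same argument applies with $y\to-y$.

\emph{Levels of a ring.} The running couplings can be read off from three energy
levels~\cite{Nomura}. The first, $E_1$, is the ground state of $M+1$ and $M-1$ atoms
with periodic boundary conditions. The other two have $M$ atoms of each species with
antiperiodic boundary conditions, and combine the two states in which the species
carry the opposite minimal currents $\pm(1,-1)$. All three levels have the same
boundary condition in the fermionic description. For free fermions they consist of
closed shells plus two particles, at $k=\pi\nu$ and $k=-\pi\nu$. At $U=\infty$ one of
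the two balanced levels, $E_0$, lies in the same spin triplet as $E_1$. The other,
$E_0'$, is a singlet.

We also allow a twist, by which the two species acquire phases $e^{\pm i\varphi}$ at
the boundary. Let $v_A$ be the velocity of the antisymmetric sector. In units of
$\pi v_A/L$, the Gaussian theory assigns the energy $1/K_A$ to the first level and
$K_A(1\pm\varphi/\pi)^2$ to the two current states. Backscattering mixes the latter
with matrix element $g_\perp$. To leading order in $\varphi$ and in the couplings at
scale $L$, and for $g_\perp>0$,
\begin{equation}
E_1=\bar E-\frac{\pi v_A}{L}\,g_\parallel,\qquad
E_0(\varphi)=\bar E-\frac{\pi v_A}{L}\sqrt{g_\perp^2+4\varphi^2/\pi^2},
\label{eq:levels}
\end{equation}
where $\bar E$ is the mean of the two balanced levels. At zero twist, and for either
sign of $g_\perp$, the levels $E_0$ and $E_0'$ are $\bar E\mp\pi v_Ag_\perp/L$.

\section{Quantum-group approach}
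\label{sec:QG}

We now prove the following sum rule. Consider a non-degenerate spin triplet of
$H_\infty$ on a ring of any length, at any particle number and any $U_{12}\ne0$. Let
$\langle O\rangle_m$ be the expectation value in its member with $S^z=m$, and write
\[
\delta\langle O\rangle=\tfrac12\big(\langle O\rangle_1+\langle O\rangle_{-1}\big)
-\langle O\rangle_0 .
\]
This vanishes if $O$ is a scalar or a vector under spin rotations. Let $\mathcal C$
be the second derivative of the $S^z=0$ level of $H_\infty$ with respect to $\varphi$
at $\varphi=0$. Then
\begin{equation}
\delta\langle V\rangle=\frac{2U_{12}}{U}\,\mathcal C .
\label{eq:sumrule}
\end{equation}

\emph{Deformed Hubbard chain.} We introduce the spin current $J$ and an auxiliary
Hamiltonian with a small parameter $\tau$,
\begin{equation}
J=\sum_j\big(c^\dagger_{1,j+1}c_{1,j}-c^\dagger_{2,j+1}c_{2,j}-{\rm h.c.}\big),\qquad
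H_\tau=H_\infty+\tau t\,[J,D].
\end{equation}
The commutator affects only those hops in which two singly occupied neighbors merge
into a doubly occupied site, and the reverse hops. It multiplies their amplitude by
$1+\tau$ if the neighbors are $\uparrow\downarrow$, and by $1-\tau$ if they are
$\downarrow\uparrow$. In $H_\infty$ these hops couple to the singlet of the two
sites. In $H_\tau$ they therefore couple to
\begin{equation}
|\chi\rangle=q^{1/2}|{\uparrow\downarrow}\rangle-q^{-1/2}|{\downarrow\uparrow}\rangle,
\qquad q=\frac{1+\tau}{1-\tau},
\end{equation}
and to its transpose $\langle\chi|$. Every other hop moves one spin past an empty or
doubly occupied site, with an amplitude that does not depend on the spin.

The lowering operator of $U_q(sl_2)$ is
\begin{equation}
S_q^-=\sum_jq^{-\sum_{i<j}S^z_i}\;S^-_j\;q^{\sum_{i>j}S^z_i}.
\end{equation}
On two sites it acts as
\[
S_q^-|{\uparrow\downarrow}\rangle=q^{-1/2}|{\downarrow\downarrow}\rangle,\quad
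S_q^-|{\downarrow\uparrow}\rangle=q^{1/2}|{\downarrow\downarrow}\rangle,\quad
S_q^-|{\uparrow\uparrow}\rangle=q^{-1/2}|{\uparrow\downarrow}\rangle
+q^{1/2}|{\downarrow\uparrow}\rangle .
\]
Thus $S_q^-|\chi\rangle=0$ and $\langle\chi|S_q^-=0$. Empty and doubly occupied sites
carry no spin, and each bond term conserves the $S^z$ of its bond. It follows that
$S_q^-$ commutes with the term $h$ of $H_\tau$ that belongs to the bond $(1,2)$.

\emph{Twisted ring.} Let $\mathcal T$ translate by one site, taking site $L$ to site
$1$, and let $\mathcal T_\varphi=\mathcal Te^{2i\varphi S^z_L}$. The Hamiltonian with
twist $\varphi$ is
$H_\tau(\varphi)=\sum_{m=0}^{L-1}\mathcal T_\varphi^mh\,\mathcal T_\varphi^{-m}$.
On states with total $S^z=1$ we have
\begin{equation}
S_q^-\mathcal T=\mathcal T_\varphi S_q^-\qquad\text{for}\quad e^{i\varphi}=q^{-1}.
\label{eq:intertwine}
\end{equation}
To see this, compare the terms in which the same spin is lowered. If this spin is at
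$j<L$, the translation moves site $L$ from its right to its left. This changes the
string by $q^{-2S^z_L}$, which is the twist factor. If it is at $j=L$, the other
sites have total $S^z=1/2$. The left side then carries $q^{1/2}$. The right side
carries $q^{-1/2}$ from the string and $q$ from the twist, so the two agree.

Equation~(\ref{eq:intertwine}) and $[S_q^-,h]=0$ give
$S_q^-H_\tau(0)=H_\tau(\varphi)S_q^-$ in this sector. At $\tau=0$ the operator
$S_q^-$ maps the $m=1$ member of the triplet to the $m=0$ member. For small $\tau$,
the untwisted $m=1$ level of $H_\tau$ is therefore equal to its $m=0$ level at the
twist
\begin{equation}
\varphi=i\ln q=2i\tau+O(\tau^3).
\label{eq:twist}
\end{equation}

\emph{Removing the deformation.} Both $T$ and $J$ are diagonal in momentum space, so
they commute for any twist. With $\epsilon=\tau t/U_{12}$, the term linear in $\tau$
can thus be transformed away:
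\begin{equation}
e^{-\epsilon J}H_\tau e^{\epsilon J}
=H_\infty-\frac{\tau^2t^2}{2U_{12}}X+O(\tau^3),\qquad X=[J,[J,D]].
\label{eq:similar}
\end{equation}
Exchanging the species shows that the $m=0$ level of $H_\infty$ is even in $\varphi$,
and that $\langle X\rangle_1=\langle X\rangle_{-1}$. By Eq.~(\ref{eq:twist}), the
twist shifts the $m=0$ level by $-2\tau^2\mathcal C$. Equating the two levels of
$H_\tau$ at order $\tau^2$ gives
\begin{equation}
\delta\langle X\rangle=\frac{4U_{12}}{t^2}\,\mathcal C .
\label{eq:X}
\end{equation}

It remains to relate $X$ to $V$. Since $J=-2i\sum_k\sin k\,(n_{1,k}-n_{2,k})$, the
operator $X$ is obtained from $D$ by multiplying each two-particle matrix element by
\[
-4(w-w')^2=-4(w^2+w'^2)+8ww'.
\]
The first part is even under the exchange of the two incoming momenta, and under that
of the two outgoing momenta. It acts only on singlet pairs and is a spin scalar. The
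second part is $8W_{12}$. The sum $W_{11}+W_{22}+2W_{12}$ is a spin-independent
interaction, so it is a scalar as well. Equation~(\ref{eq:W}) now gives
\begin{equation}
V=\frac{t^2}{2U}\,X+(\text{spin scalar}).
\label{eq:VX}
\end{equation}
Together with Eq.~(\ref{eq:X}), this proves Eq.~(\ref{eq:sumrule}). Comparison with
Eq.~(\ref{eq:similar}) shows that the spin anisotropy of the mixture is that of the
deformed chain at $\tau^2=-U_{12}/U$.

As a check, take two atoms with momenta $\pm k$ and periodic fermions.
Equation~(\ref{eq:W}) gives $\delta\langle V\rangle=-32t^2\sin^2k/(UL)$. The twisted
two-body levels $-4t\cos k$ obey $\cos\varphi=\cos kL+U_{12}\sin(kL)/(4t\sin k)$.
This gives $\mathcal C=-16t^2\sin^2k/(U_{12}L)$, in agreement with
Eq.~(\ref{eq:sumrule}).

\emph{Infinite chain.} We apply the sum rule to the triplet of Sec.~\ref{sec:TLL},
for which $E_1-E_0=\delta\langle V\rangle$ to first order in $1/U$. Let $U_{12}>0$.
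At $U=\infty$ the couplings at scale $L$ are $g_\parallel=g_\perp=g$. The coupling
$g$ tends to zero as $L\to\infty$, however large $U_{12}/t$ is. To first order in
$1/U$ we have $g_\parallel-g_\perp=2F/g$, and Eq.~(\ref{eq:levels}) yields
\begin{equation}
E_1-E_0=-\frac{\pi v_A}{L}\,\frac{2F}{g}\,[1+O(g)],\qquad
\mathcal C=-\frac{\pi v_A}{L}\,\frac{4}{\pi^2g}\,[1+O(g)].
\end{equation}
The correction to $E_1-E_0$ is multiplicative because SU(2) symmetry makes this
difference vanish at $F=0$. Irrelevant operators add only inverse powers of $L$. The
ratio of the two expressions tends to $\pi^2F/2$, and $F$ does not depend on $L$.
Hence
\begin{equation}
F=\frac{4U_{12}}{\pi^2U}+O(U^{-2})
\label{eq:law}
\end{equation}
for every $U_{12}>0$ and every filling $0<\nu<1$.

By Eq.~(\ref{eq:vd}), this says that $F=dy+O(d^2)$ at fixed $y$. We also know from
Eq.~(\ref{eq:smally}) that $F=d^2+dy+O(y^2)$ at fixed $d$. Every term in the Taylor
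series of $F-d^2-dy$ is therefore divisible by both $d^2$ and $y^2$:
\begin{equation}
F=d\,(d+y)+O(d^2y^2).
\label{eq:F}
\end{equation}
As a statement about Taylor coefficients, this applies to either sign of $y$. It
contains Eq.~(\ref{eq:main}).

\subsection{Phase diagram}
\label{sec:PD}

\emph{Pairing transition.} For $d>0$, the invariant $F$ changes sign at
$y=-d+O(d^3)$. There $g_\parallel\simeq d>0$, so this is the BKT transition. It lies
at $U_{12}=-U_c$, with
\begin{equation}
U_c=\pi v\Big(1-\frac1K\Big)\big[1+O(t^2/U^2)\big].
\label{eq:UcK}
\end{equation}
Inserting Eq.~(\ref{eq:vd}) gives Eq.~(\ref{eq:Uc}). The threshold is nonzero at
large finite $U$ and vanishes in the hard-core limit. In the dilute limit, with the
Lieb-Liniger couplings $\gamma=U/2t\nu$ and $\gamma_{12}=U_{12}/2t\nu$,
Eq.~(\ref{eq:Uc}) becomes $\gamma_{12}=-(4\pi^2/\gamma)(1-7/\gamma+\dots)$.

The leading coefficient is 16, where Ref.~\cite{Hu} quotes 32. The flow equations of
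that paper also give 16 if the first-order shift of $K_A$ by $U_{12}$ is kept, and
they give 32 if it is omitted. The second term of Eq.~(\ref{eq:Uc}) is beyond the
accuracy of those equations and their initial conditions.

\emph{Half-filling.} The transformation~\cite{Shiba}
$c_{2,j}\to(-1)^jc^\dagger_{2,j}$ exchanges the two sectors and turns umklapp
scattering into backscattering. It reverses the sign of $U_{12}$ in $H_\infty$, up to
a term proportional to the number of atoms of species 1. With
$f_j=c_{2,j-1}-c_{2,j+1}$, it changes
$B^\dagger_{2,j}B_{2,j}=n_{2,j}f_j^\dagger f_j$ into
$(1-n_{2,j})(2-f_j^\dagger f_j)$. Thus $V$ changes only by a constant and a one-body
operator. A one-body operator is a sum of spin scalars and vectors, so it does not
contribute to $\delta\langle\cdot\rangle$.

The derivation of Eq.~(\ref{eq:F}) therefore applies to the symmetric sector with
$y\to-y$. Where that sector is gapless,
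\begin{equation}
\Big(1-\frac1{K_S}\Big)^2=d\,(d-y)+O(d^2y^2),\qquad \nu=\tfrac12 .
\label{eq:KS}
\end{equation}
The CFSF begins at
\begin{equation}
U_{12}=U_c=\frac{16t^2}{U}\Big[1-\frac{2t}{\pi U}+O\Big(\frac{t^2}{U^2}\Big)\Big].
\end{equation}

\emph{Exponents.} Equation~(\ref{eq:law}) connects the two limits known before. For
$t\ll U_{12}<U$ and $\nu\le1/2$, the atoms keep their order along the chain, and
consecutive atoms interact by superexchange~\cite{Kuklov,Duan,Volosniev}. The
strength is proportional to $1/U$ for like atoms and to $1/U_{12}$ for the symmetric
state of unlike atoms. This is an XXZ chain with anisotropy $1-2U_{12}/U$, for
which~\cite{Giamarchi} $\cos^2(\pi/2K_A)=U_{12}/U$. For $U_{12}\ll U$ this agrees
with Eq.~(\ref{eq:law}).

Similarly, tightly bound pairs hop with amplitude $2t^2/|U_{12}|$ and have the
nearest-neighbor interaction $4t^2/|U_{12}|-8t^2/U$. They form an XXZ chain with
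anisotropy $1-2|U_{12}|/U$. The expressions
\begin{equation}
\cos^2\frac{\pi}{2K_A}\simeq\frac{U_c+U_{12}}{U}\quad(\nu\le\tfrac12),\qquad
\cos^2\frac{\pi}{2K_S}\simeq\frac{U_c-U_{12}}{U}\quad(\nu=\tfrac12)
\label{eq:uniform}
\end{equation}
thus reproduce the leading behavior in all three regimes $|U_{12}|\sim t^2/U$,
$|U_{12}|\sim t$ and $|U_{12}|\sim U$, wherever the sector is gapless. The first one
also holds for $\nu>1/2$ as long as $U_{12}\ll U$.

\emph{Charge density wave order.} At half-filling both parameters are at least one in
the SF, which therefore has no CDW order. The PSF and CFSF have CDW order for
$|U_{12}|<U/2$.

Away from half-filling and at weak coupling, $K_S\simeq1+d-y/2$ and
$K_A\simeq1+\sqrt{d(d+y)}$. Their sum falls below two at $y=8d$. The quasi-supersolid
thus begins at $U_{12}\simeq8U_c$, twice the value quoted in Ref.~\cite{MDC}. For
$\nu<1/2$ and $U_{12}\gg t$ one has $K_S=1/2$, so it ends where $K_A=3/2$, at
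$U_{12}=U/4$. Table~\ref{tab:PD} collects these results.

\begin{table}[t]
\begin{tabular}{|c|c|c|}
\hline
Filling & Interaction & Phase\\
\hline\hline
$\nu=1/2$ & $-U<U_{12}<-U/2$ & PSF\\
 & $-U/2<U_{12}<-U_c$ & PSF with CDW\\
 & $|U_{12}|<U_c$ & SF\\
 & $U_c<U_{12}<U/2$ & CFSF with CDW\\
 & $U/2<U_{12}<U$ & CFSF\\
\hline
$\nu<1/2$ & $U_{12}<-U_c$, above collapse & PSF\\
 & $-U_c<U_{12}<8U_c$ & SF\\
 & $8U_c<U_{12}<U/4$ & SF with CDW\\
 & $U/4<U_{12}<U$ & SF\\
\hline
\end{tabular}
\caption{Phases for $t\ll U$. The boundaries $\pm U_c$ are given by
Eq.~(\ref{eq:Uc}), and the others hold to leading order. Boundaries proportional to
$U$ follow from the known XXZ limits. CDW order within the PSF is listed only for
$\nu=1/2$.}
\label{tab:PD}
\end{table}

\emph{Gap.} Let $\Delta$ be the single-particle gap, so that $2\Delta$ is the energy
needed to break a pair or an anti-pair. We describe the PSF; the CFSF follows from
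$y\to-y$. Differentiation with Eq.~(\ref{eq:RG}) shows that
\begin{equation}
e^{-l}|g_\perp|^{1/2}e^{-\Phi},\qquad
\Phi=\int_{-\infty}^{g_\parallel}\frac{dg}{g^2-4F},
\label{eq:scale}
\end{equation}
is constant along the flow. All gapped trajectories with small $|F|$ leave the
weak-coupling region close to the line $g_\parallel=-|g_\perp|$. The gap is therefore
this scale times a factor that is smooth at $F=0$.

Since $\Phi$ is of the order of the inverse coupling, the prefactor requires the
initial couplings through second order. A shift of the initial scale changes
$g_\parallel$ by a multiple of $y^2$, and we use it to remove the $y^2$ term in
Eq.~(\ref{eq:smally}). Then $g_\parallel=2d+y$ up to third-order terms, and
Eq.~(\ref{eq:F}) gives $|g_\perp|=|y|$ to the same accuracy. With $r=d/|y|$, the
integral is $\Phi=\arcsin\sqrt r\,/\,\big(|y|\sqrt{r(1-r)}\big)$.

Following Larkin and Sak~\cite{LarkinSak}, we fix the remaining factor from the
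Hubbard chain. Its exact gap at weak attraction is~\cite{LarkinSak,Marino}
$(4/\pi)\sqrt{|U_{12}|ts^3}\exp(-2\pi ts/|U_{12}|)$. The result is
\begin{equation}
\Delta=\frac4\pi\sqrt{|U_{12}|\,t\,s^3}\;
\exp\left[-\frac{\pi v}{|U_{12}|}\,\frac{\arcsin\sqrt r}{\sqrt{r(1-r)}}\right]
\big[1+O(y)\big],\qquad r=\frac{U_c}{|U_{12}|},
\label{eq:gap}
\end{equation}
for $y\to0$ at fixed $r<1$. This formula passes from the Hubbard gap at $r=0$ to the
BKT singularity at $r\to1$. The corrections of relative order $t/U$ in $v$ and $U_c$
must be kept, because they change $\Delta$ by a factor of order one.

\subsection{Realization and detection}
\label{sec:det}

\emph{System size.} The single-particle correlation function in the PSF and CFSF
decays on the length $\xi=v/\Delta$. Take $t=0.02U$ and $\nu=1/2$, as in
Ref.~\cite{Hu}. Equation~(\ref{eq:Uc}) gives $U_c=0.0063U$, while the simulations
gave about $0.08U$. According to Eq.~(\ref{eq:gap}), $\xi$ is about $5\times10^3$
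sites at $|U_{12}|=0.02U$. It falls to roughly 40 sites only at $|U_{12}|=0.04U$. A
chain of 80 sites should therefore show exponential decay only at interactions many
times $U_c$, as was found. For the same reason, a simulation that has to resolve the
pair size cannot approach the threshold.

\emph{Level crossings.} The boundaries can nevertheless be tested on small rings by
level spectroscopy~\cite{Nomura}. On the line $g_\parallel=-g_\perp$, the levels
$E_1$ and $E_0'$ cross whatever the value of the running coupling. In the gapless
region, Eq.~(\ref{eq:levels}) shows that $E_1=E_0(\varphi)$ at
$\varphi=\pi(1-1/K_A)$, and the running again cancels. The sum rule itself holds for
any $L$.

\emph{Trapped systems.} For $U_{12}\gg t^2/U$, Eq.~(\ref{eq:uniform}) makes $K_A$
independent of the local filling. In a slowly varying trap with $\nu\le1/2$, the
anti-pair exponent should then be the same on the CFSF plateau and in the SF wings.
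The $\pi/2$ pulse followed by Bragg spectroscopy proposed in Ref.~\cite{Hu} probes
the Fourier transform of $R_A$, which behaves as $|k|^{1/K_A-1}$ at small $k$. When
$K_A$ is close to one, this limit is approached slowly, and data should be compared
with the flow in Eq.~(\ref{eq:RG}).

\section{Summary}
\label{sec:sum}

We have shown that the spin anisotropy of a strongly repulsive one-dimensional Bose
mixture is, to first order in $1/U$, that of a quantum-group deformation of the
Hubbard chain. The resulting sum rule determines the BKT flow invariant at this order
for arbitrary $U_{12}/t$. It gives the anti-pair exponent between the weak-coupling
and superexchange limits, the SF-PSF and SF-CFSF boundaries through next-to-leading
order, and the gaps with their prefactor.

These results are asymptotic in $t/U$. We have not treated unit filling, collapse, or
larger hopping. The next term of $U_c$ would require the coefficient of $d^2y^2$ in
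Eq.~(\ref{eq:F}), which the sum rule does not determine.

\appendix

\section{Parameters of a single species}
\label{app:single}

The first-order terms of $K$ and $v$ are known~\cite{Cazalilla}. We need $K$ to
second order. The Bethe wave function with the two-body phase
$2\arctan[2t(\sin k_j-\sin k_l)/U]$ solves the single-species Schr\"odinger equation
on all configurations with at most two atoms per site~\cite{Choy}. On configurations
with a triply occupied site it leaves a residual of order $t^2/U$, while the true
eigenfunction has amplitude of order $t^2/U^2$ there. The Bethe energy per site is
therefore correct up to terms of order $t^4/U^3$.

To the same accuracy we can linearize the phase. With $\kappa=4t/U$, a flux $A$ per
link, and consecutive quantum numbers $I_j$,
\begin{equation}
k_jL+\kappa\sum_l(\sin k_j-\sin k_l)=2\pi I_j+LA .
\end{equation}
At $A=0$ the momenta fill $|k|<Q$ with density $(1+\kappa\nu\cos k)/2\pi$, where
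$Q+\kappa\nu\sin Q=\pi\nu$. The energy per site is
\begin{equation}
e=-\frac t\pi\big[2\sin Q+\kappa\nu(Q+\sin Q\cos Q)\big].
\end{equation}
Let $\eta=\kappa\sin Q/\pi$. A small flux shifts both ends of the distribution by
$A/[(1-\eta)(1+\kappa\nu\cos Q)]$. Differentiating the energy gives
\begin{equation}
v_N=\frac1\pi\frac{\partial^2e}{\partial\nu^2}=v\,(1-\eta)^2,\qquad
v_J=\pi\frac{\partial^2e}{\partial A^2}=\frac{v}{(1-\eta)^2},\qquad
v=\frac{2t\sin Q}{1+\kappa\nu\cos Q}.
\end{equation}
Thus $d=2\eta-\eta^2+O(\kappa^3)$. Inserting
$\sin Q=s\,(1-\kappa\nu\cos\pi\nu)+O(\kappa^2)$ gives Eq.~(\ref{eq:vd}).

\section{Second-order calculation of the level crossing}
\label{app:check}

Here we compute the levels of Sec.~\ref{sec:TLL} directly, through second order in
$d$ and $y$. We write $E_0=\bar E-\mathcal W$ and $E_0'=\bar E+\mathcal W$, and
define $k_F=\pi\nu$ and $\Lambda=\ln(Ls/\pi)+\gamma_E$, where $\gamma_E$ is Euler's
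constant. Terms that vanish faster than $1/L$ are dropped.

\emph{Decoupled species.} For $U_{12}=0$ we have $\mathcal W=0$ and
$E_1-\bar E=\pi(v_N-v_J)/L=-\pi v(2d+d^2)/L$.

\emph{First order in $U_{12}$.} The diagonal terms change $E_1-\bar E$ by
$-U_{12}/L$. The off-diagonal term is $\mathcal W=U_{12}f^2/L$. Here $f$ is the
matrix element of the $2k_F$ density component between the two single-species current
states, and $f=1$ for free fermions.

At first order in $V$, the intermediate states have the outermost particle moved from
$-k_F$ to $k_F$, and a second particle moved from $k_F-p$ to $-k_F-p$. The allowed
range is $0<p<2\min(k_F,\pi-k_F)$. The excitation energy is $4ts\sin p$, and
Eq.~(\ref{eq:W}) gives the matrix element
\[
\frac{2\kappa t}{L}\,[\sin(k_F+p)+s][\sin(k_F-p)+s]
=\frac{2\kappa t}{L}(1+\cos p)(\cos p-\cos2k_F).
\]
The two current states contribute equally, so
\begin{equation}
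f=1-\frac{\kappa}{sL}\sum_p\cot\frac p2\,(\cos p-\cos2k_F)
=1-d\,\big(\Lambda-\tfrac12\big).
\end{equation}

\emph{Second order in $U_{12}$.} Here we can set $U=\infty$. The intermediate states
that connect the two current states have two particles, or two holes, at momenta
$\pm k$. With $\varepsilon_k=-2t\cos k$, they add to $\mathcal W$ the amount
\begin{equation}
-\frac{U_{12}^2}{L^2}\sum_{k\ne\pm k_F}\frac1{2|\varepsilon_k-\varepsilon_{k_F}|}
=-\frac{\pi v}{L}\,y^2\Lambda .
\end{equation}
By SU(2) symmetry, $E_1-\bar E$ changes by the opposite amount.

Collecting the three contributions,
\begin{equation}
\frac{L}{\pi v}(E_1-\bar E)=-2d-d^2-y+y^2\Lambda,\qquad
\frac{L}{\pi v}\mathcal W=y\,\big[1+d-(2d+y)\Lambda\big].
\end{equation}
The level difference that vanishes at the transition then factorizes:
\begin{equation}
\frac{L}{\pi v}(E_0'-E_1)=(d+y)\,(2+d-2y\Lambda).
\end{equation}
The crossing is at $y=-d$ for every $\Lambda$, with no second-order correction. This
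confirms Eq.~(\ref{eq:UcK}), and hence both terms of Eq.~(\ref{eq:Uc}).

\begin{thebibliography}{99}

\bibitem{Kuklov} A. B. Kuklov and B. V. Svistunov, Phys. Rev. Lett. \textbf{90},
100401 (2003); A. Kuklov, N. Prokof'ev, and B. Svistunov, \emph{ibid.} \textbf{92},
050402 (2004).

\bibitem{Zheng} Y.-G. Zheng \emph{et al.}, arXiv:2403.03479.

\bibitem{CazalillaHo} M. A. Cazalilla and A. F. Ho, Phys. Rev. Lett. \textbf{91},
150403 (2003).

\bibitem{MDC} L. Mathey, I. Danshita, and C. W. Clark, Phys. Rev. A \textbf{79},
011602(R) (2009); arXiv:0806.0461.

\bibitem{Hu} A. Hu, L. Mathey, I. Danshita, E. Tiesinga, C. J. Williams, and
C. W. Clark, Phys. Rev. A \textbf{80}, 023619 (2009). Formulas are quoted from
arXiv:0906.2150.

\bibitem{Gremaud} B. Gr\'emaud and G. G. Batrouni, Phys. Rev. Lett. \textbf{127},
025301 (2021); arXiv:2006.13950.

\bibitem{Contessi} D. Contessi, E. Ricci, A. Recati, and M. Rizzi, SciPost Phys.
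\textbf{12}, 107 (2022); arXiv:2110.05383.

\bibitem{Duan} L.-M. Duan, E. Demler, and M. D. Lukin, Phys. Rev. Lett. \textbf{91},
090402 (2003).

\bibitem{Volosniev} A. G. Volosniev \emph{et al.}, Phys. Rev. A \textbf{91}, 023620
(2015).

\bibitem{qHubbard} A. Montorsi and M. Rasetti, Phys. Rev. Lett. \textbf{72}, 1730
(1994); F. C. Alcaraz and R. Z. Bariev, J. Phys. A \textbf{32}, L483 (1999);
N. Beisert and P. Koroteev, J. Phys. A \textbf{41}, 255204 (2008).

\bibitem{Uglov} D. B. Uglov and V. E. Korepin, Phys. Lett. A \textbf{190}, 238
(1994).

\bibitem{PS} V. Pasquier and H. Saleur, Nucl. Phys. B \textbf{330}, 523 (1990).

\bibitem{Cazalilla} M. A. Cazalilla, Phys. Rev. A \textbf{67}, 053606 (2003);
\textbf{70}, 041604(R) (2004).

\bibitem{Giamarchi} T. Giamarchi, \emph{Quantum Physics in One Dimension} (Oxford
University Press, Oxford, 2004).

\bibitem{Zamolodchikov} Al. B. Zamolodchikov, Int. J. Mod. Phys. A \textbf{10}, 1125
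(1995); S. Lukyanov, Nucl. Phys. B \textbf{522}, 533 (1998).

\bibitem{Nomura} M. Nakamura, K. Nomura, and A. Kitazawa, Phys. Rev. Lett.
\textbf{79}, 3214 (1997); K. Nomura and A. Kitazawa, J. Phys. A \textbf{31}, 7341
(1998).

\bibitem{Shiba} H. Shiba, Prog. Theor. Phys. \textbf{48}, 2171 (1972).

\bibitem{LarkinSak} A. I. Larkin and J. Sak, Phys. Rev. Lett. \textbf{39}, 1025
(1977).

\bibitem{Marino} F. Woynarovich and K. Penc, Z. Phys. B \textbf{85}, 269 (1991). The
formula is stated in M. Mari\~no and T. Reis, arXiv:2006.05131, Sec.~2.3, with $t=1$
and $|U_{12}|=2u$.

\bibitem{Choy} F. D. M. Haldane, Phys. Lett. A \textbf{80}, 281 (1980); T. C. Choy
and F. D. M. Haldane, Phys. Lett. A \textbf{90}, 83 (1982).

\end{thebibliography}
\end{document}
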